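\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator\diag{diag}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\bH{\mathbf H}
\newcommand\bK{\mathbf K}
\newcommand\bT{\mathbf T}
\newcommand\bB{\mathbf B}
\newcommand\St{\mathrm{St}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Spans of semisimple elements]
{Spans of Semisimple Elements and Adequacy for Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

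\subjclass[2020]{Primary 20C33, 20C20; Secondary 20G05, 11F80}

\begin{abstract}
Let $V$ be an irreducible module, in the defining characteristic, for a
finite group of Lie type over $\FF_q$. We show that the regular semisimple
elements span $\End(V)$ whenever no coefficient of the highest weight is
$q-1$ or $q-2$. This is the spanning condition in Thorne's notion of
adequacy, and no restriction is placed on the characteristic, the rank or
the dimension. The proof rests on a combinatorial Nullstellensatz for
semisimple groups. In the other direction, for every prime $p$ we find
infinitely many simple groups, and infinitely many primitive linear groups,
for which the spanning condition fails in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

In 2012, using the cosets constructed in \cite{GG}, Guralnick \cite{G}
settled a question of Richard Taylor as follows. Here and below, $k$ is an
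algebraic closure of $\FF_p$.

\begin{theorem}\label{old}
For each prime $p$ there are a finite group $G$ and an irreducible
$kG$-module $V$ satisfying the first three of the following conditions but
not the fourth:
\begin{enumerate}
\item $H^1(G,k)=0$;
\item $\dim V$ is prime to $p$;
\item $H^1(G,V\otimes V^*)=0$;
\item the images of the $p'$-elements of $G$ span $\End(V)$.
\end{enumerate}
\end{theorem}

The pair $(G,V)$ is \emph{adequate} if all four conditions hold, and
\emph{weakly adequate} if (4) holds. Adequacy is the hypothesis on the
residual image in Thorne's automorphy lifting theorems \cite{T}, so one
wants to know when (4) is true.

It is true if $\dim V\le p$ \cite{GHTT,GHT1,GHT2}, apart from certain
solvable groups of degree $p$. It is also true if $G$ is $p$-solvable and
$V$ is primitive or of dimension prime to $p$ \cite{G}. The most important
case for applications is that of the groups of Lie type in characteristic
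$p$. Guralnick, Herzig and Tiep \cite{GHT1,GHT2} treated all irreducible
modules for $\SL_2(q)$ and the natural module for $\SL_n(q)$. For other
modules of dimension greater than $p$, the results of \cite{Gapp} and
\cite[\S11]{GHT2} apply once the field is large enough in terms of the
module. The method there is to compare the finite group and its tori with
the algebraic ones.

Our main theorem covers nearly all irreducible modules for these groups.
Let $\bH$ be a simple, simply connected algebraic group over $\FF_q$, split
or not, where $q$ is a power of $p$. Let $H=\bH(\FF_q)$. The irreducible
$kH$-modules are the modules $L(\lambda)$ of highest weight
$\lambda=\sum a_i\omega_i$, where the $\omega_i$ are the fundamental weights
and $0\le a_i\le q-1$.

\begin{theorem}\label{main}
Suppose that $a_i\le q-3$ for all $i$, or that $q$ is even and $a_i\le q-2$
for all $i$. Then the regular semisimple elements of $H$ span
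$\End(L(\lambda))$. In particular, $(H,L(\lambda))$ is weakly adequate.
\end{theorem}

In rank $n$ this accounts for at least $(q-2)^n$ of the $q^n$ irreducible
modules. If $p$ and $\lambda$ are fixed, then it applies to every power
$q>\max a_i$ of $p$ with at most one exception. Theorem \ref{span} below is
a stronger version, which includes the Suzuki and Ree groups and whose
bounds are best possible.

Let $h$ be the Coxeter number of $\bH$. By part (b) of the next result,
Taylor's question has a positive answer for $H$ if $p\ge h$ and $q\ne p$.

\begin{corollary}\label{taylor}
Assume that $q\neq p$ and let $V$ be an irreducible $kH$-module.
\begin{enumerate}
\item[(a)] If the highest weight of $V$ is $p$-restricted, then $(H,V)$ is
weakly adequate.
\item[(b)] If $p\ge h$ and $p\nmid\dim V$, then $(H,V)$ is weakly adequate.
\item[(c)] If $\bH$ is split and $p\ge\max\{5,3(h-1)\}$, then $(H,V)$ is
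adequate if and only if $p\nmid\dim V$.
\end{enumerate}
\end{corollary}

Part (a) is false for $q=p$, as the Steinberg modules of $\SL_2(2)$ and
$\SL_2(3)$ show.

The image of a Galois representation is often not itself a group of Lie
type, but an extension of a product of such groups by a $p'$-group. Our
method handles these groups too. The next theorem may be compared with
\cite[Theorem 1.2]{GHT1}, which requires the irreducible $N$-submodules to
have dimension less than $p$.

\begin{theorem}\label{normal}
Let $p\ge5$ and let $G\le\GL(V)$ be a finite irreducible group. Let $N$ be
a normal subgroup of index prime to $p$ which is a central product of
quasisimple groups $N_j$ of Lie type in characteristic $p$. Suppose that,
for each composition factor $L(\sum a_i\omega_i)$ of each restriction
$V|_{N_j}$, all the base $p$ digits of the $a_i$ are at most $p-3$. Then
every coset of $N$ has the same span in $\End(V)$ as its set of
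$p'$-elements. In particular, $(G,V)$ is weakly adequate.
\end{theorem}

The idea is to attach to each regular function on $\bH$ a degree, which is
a weight, in such a way that degrees add under multiplication. We show that
a function cannot vanish on $H$ if all the coefficients of its degree are
less than $q$. Matrix coefficients of $L(\lambda)$ have degree $\lambda$,
and the discriminant has degree $2\sum\omega_i$. Theorem \ref{main} for odd
$q$ follows on multiplying the two.

One might hope that (4) holds for essentially all simple groups, or for
essentially all primitive modules. As is pointed out in \cite{GG}, the
modules in Theorem \ref{old} are induced. The only primitive counterexample
to (4) recorded in \cite{G,GHT2} is the module of dimension $2048$ for the
Tits group, with $p=2$. We show that both hopes fail for every $p$.

\begin{theorem}\label{examples}
Let $p$ be a prime. Let $q$ be a prime power with $q\equiv1\pmod p$, and
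with $q\equiv 1\pmod 4$ if $p=2$. Let $S=\PSL_{p+1}(q)$.
\begin{enumerate}
\item[(a)] There is an irreducible $kS$-module $U$ such that $(S,U)$ is not
weakly adequate.
\item[(b)] There is a group $G=S^3\rtimes(\ZZ/2)^2$ with a faithful
primitive irreducible $kG$-module $V$ such that $(G,V)$ is not weakly
adequate. If $p$ is odd, then moreover
$$H^1(G,k)=H^1(G,V\otimes V^*)=H^1(G,\End(V)/k)=0.$$
\end{enumerate}
\end{theorem}

Thorne later extended the definition of adequacy so that $p$ may divide
$\dim V$. The requirements are then (4) and
$H^1(G,k)=H^1(G,\End(V)/k)=0$; see \cite{T2} and \cite[\S1]{GHT2}. With
this definition, part (b) gives a negative answer to Taylor's question for
primitive modules, for every odd $p$.

We leave two problems open. The modules in Theorem \ref{examples} have
dimension divisible by $p$, so they do not decide whether (1)--(3) imply
(4) for primitive modules \cite[Question 5.5]{G}. Also, we do not determine
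which of the weights excluded in Theorem \ref{main} give weakly adequate
modules. None of our proofs uses the classification of finite simple
groups.

\section{Degrees of Functions}

In this section and the next, $\bH$ is a simply connected semisimple group
over $k$, and $F$ is an endomorphism of $\bH$ some power of which is a
Frobenius map. Let $H=\bH^F$. Fix an $F$-stable Borel subgroup $\bB$ and an
$F$-stable maximal torus $\bT\le\bB$ with character group $X$. The roots of
$\bB$ are taken to be positive, and $\rho=\sum\omega_i$.

The map $F$ acts on $X$. There are powers $q_i$ of $p$ and a permutation
$i\mapsto i'$ with $F\omega_{i'}=q_i\omega_i$. If $F$ is the Frobenius map
of an $\FF_q$-structure, then every $q_i$ equals $q$. Call
$\sum a_i\omega_i$ \emph{restricted} if $0\le a_i<q_i$ for all $i$. Put
$$\sigma=\sum(q_i-1)\omega_i,\qquad \St=L(\sigma).$$
We need three theorems of Steinberg \cite{St1}, \cite[\S13]{St2}; see also
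\cite{Hu}.
\begin{enumerate}
\item[(S1)] The modules $L(\lambda)$ with $\lambda$ restricted form a
complete set of pairwise nonisomorphic irreducible $kH$-modules.
\item[(S2)] If $\lambda$ is restricted and $\mu$ is dominant, then
$L(\lambda+F\mu)$ is the tensor product of $L(\lambda)$ and the twist of
$L(\mu)$ by $F$.
\item[(S3)] The Weyl module of highest weight $\sigma$ is irreducible, and
so equals $\St$.
\end{enumerate}

We first order $X$. Choose $m$ such that $F^m$ acts on $X$ as a scalar
$c^m$, with $c>1$ real. Let $\hgt_0(\mu)$ be the sum of the coefficients of
$\mu$ with respect to the simple roots, and set
$$\hgt(\mu)=\sum_{j=0}^{m-1}c^{-j}\hgt_0(F^j\mu).$$
Then $\hgt(F\mu)=c\hgt(\mu)$, and $\hgt$ is positive on positive roots and
on nonzero dominant weights. Order $X$ by the value of $\hgt$, breaking
ties lexicographically with respect to a basis. This gives a total order
$\prec$ which is compatible with addition. The largest weight of
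$L(\lambda)$ is $\lambda$.

\begin{lemma}\label{factors}
Let $\nu$ be dominant. Every $kH$-composition factor of $L(\nu)$ has the
form $L(\lambda)$ with $\lambda$ restricted and $\lambda\preceq\nu$.
\end{lemma}

\begin{proof}
Only finitely many dominant weights lie below $\nu$, so we may use
induction. If $\nu$ is restricted, apply (S1). Otherwise
$\nu=\nu_0+F\mu$, with $\nu_0$ restricted and $\mu\ne0$ dominant. By (S2),
$L(\nu)\cong L(\nu_0)\otimes L(\mu)$ as $kH$-modules. The
$\bH$-composition factors of this tensor product have highest weights at
most $\nu_0+\mu$, and $\nu_0+\mu\prec\nu$.
\end{proof}

For $f\in k[\bH]$ there is a unique finite expansion
$$f(xty)=\sum_{\mu\in X}f_\mu(x,y)\,\mu(t)
\qquad(x,y\in\bH,\ t\in\bT),$$
with $f_\mu\in k[\bH\times\bH]$. If $f\ne0$, we define $\deg f$ to be the
largest $\mu$ with $f_\mu\ne0$. The degree is unchanged by left and right
translations. A sum of functions of distinct degrees has the largest of
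these as its degree. Since $k[\bH\times\bH]$ is a domain,
$$\deg(ff')=\deg f+\deg f'.$$

If $M$ is a finite dimensional rational $\bH$-module, we write $E_\mu$ for
the projection onto the weight space $M_\mu$.

\begin{lemma}\label{coeff}
Let $A\in\End(M)$ and put $f(g)=\tr_M(Ag)$. If $f\ne0$, then $\deg f$ is a
weight of $M$. If $M=L(\lambda)$ and $A\neq0$, then $f\ne0$ and
$\deg f=\lambda$.
\end{lemma}

\begin{proof}
We have $f_\mu(x,y)=\tr(AxE_\mu y)$, which gives the first statement. If
$M=L(\lambda)$, then $\bH$ spans $\End(M)$. So the operators $xE_\lambda y$
span a nonzero ideal of $\End(M)$, which must be all of $\End(M)$. Hence
$f_\lambda\ne0$.
\end{proof}

The next theorem is an analog of Alon's combinatorial Nullstellensatz
\cite{A}, with $H\subset\bH$ in the role of a grid in affine space. The
device of multiplying up to the Steinberg weight and then splitting off
$\St$ is familiar from other contexts; compare \cite{Ha} and \cite{Hu}.

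\begin{theorem}\label{null}
Let $f\in k[\bH]$ be nonzero. If $\deg f$ is restricted, then $f(g)\ne0$
for some $g\in H$.
\end{theorem}

\begin{proof}
The weight $\sigma-\deg f$ is dominant. After multiplying $f$ by the trace
function of $L(\sigma-\deg f)$, we may assume that $\deg f=\sigma$.

Let $\bH$ act on $k[\bH]$ by right translation, and let $M$ be the finite
dimensional submodule generated by $f$. Then
\begin{equation}\label{eval}
f(g)=(gf)(1),\qquad f_\mu(x,y)=(xE_\mu yf)(1)=(E_\mu yf)(x).
\end{equation}
The functions $E_\mu yf$ with $y\in\bH$ span $M_\mu$. So $\mu$ is a weight
of $M$ if and only if $f_\mu\neq0$, and $\sigma$ is the largest weight of
$M$. Let $d=\dim M_\sigma$.

Every nonzero vector in $M_\sigma$ is a highest weight vector. By (S3) and
the universal property of Weyl modules \cite[II.2.13]{J}, it generates a
copy of $\St$. Hence the submodule $M'$ generated by $M_\sigma$ is
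isomorphic to $\St^{\oplus d}$. The same argument with the opposite Borel
subgroup shows that $(M^*)_{-\sigma}$ generates a submodule of $M^*$
isomorphic to $(\St^*)^{\oplus d}$. Let $M''\le M$ be the annihilator of
this submodule. Then $M''_\sigma=0$ and $\dim M'+\dim M''=\dim M$. Every
nonzero submodule of $M'$ has $\sigma$ as a weight, so $M'\cap M''=0$. Thus
$M=M'\oplus M''$.

All weights of $M''$ are smaller than $\sigma$. By Lemma \ref{factors},
$\St$ is not a $kH$-composition factor of $M''$. So the annihilators of
$\St$ and of $M''$ in $kH$ are comaximal ideals. Since $\St$ is irreducible
for $H$, it follows that for each $B\in\End(\St)$ some element of $kH$ acts
as $B^{\oplus d}$ on $M'$ and as $0$ on $M''$.

Choose $x,y\in\bH$ with $f_\sigma(x,y)\neq0$. The operator $xE_\sigma y$ on
$M$ has the form just described. So it equals $\sum_{g\in H}b_gg$ for some
$b_g\in k$. By \eqref{eval},
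$$\sum_{g\in H}b_gf(g)=f_\sigma(x,y)\ne0.\qedhere$$
\end{proof}

\begin{corollary}\label{open}
Let $D\in k[\bH]$ be nonzero. Let $\Lambda$ be a set of restricted weights
such that $\lambda+\deg D$ is restricted for all $\lambda\in\Lambda$. Let
$V$ be a direct sum of modules $L(\lambda)$ with $\lambda\in\Lambda$. Then
the elements $g\in H$ with $D(g)\ne0$ span the image of $kH$ in $\End(V)$.
\end{corollary}

\begin{proof}
Take a linear form on $\End(V)$ which does not vanish on $H$. Its value at
$g\in\bH$ has the form
$f(g)=\sum_{\lambda\in\Lambda}\tr_{L(\lambda)}(A_\lambda g)$, where some
$A_\lambda$ is nonzero. By Lemma \ref{coeff}, $\deg f\in\Lambda$. So
$\deg(fD)$ is restricted, and by Theorem \ref{null} there is $g\in H$ with
$f(g)\ne0$ and $D(g)\ne0$.
\end{proof}

\section{Semisimple Elements in Cosets}

By a graph automorphism of $\bH$ we mean an automorphism of algebraic
groups which preserves $\bB$, $\bT$ and a fixed pinning. It may permute the
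simple factors. If $\theta$ is such an automorphism, of order prime to $p$,
then the semisimple elements are dense in the coset $\bH\theta$. This was
used in \cite[\S3]{G}. We need the degree of an equation for the
exceptional set.

\begin{lemma}\label{disc}
Let $\theta$ be a graph automorphism of order prime to $p$, possibly
trivial. There is a function $D\in k[\bH]$ of degree $2\rho$ with the
following property. If $D(g)\ne0$, then $g\theta$ is a semisimple element
of $\bH\rtimes\langle\theta\rangle$ and its centralizer in $\bH$ is a
torus. If $p=2$ and $\theta=1$, there is such a function of degree $\rho$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_d$ be the lengths of the orbits of $\theta$ on the simple
roots. They are prime to $p$. Let $\mathfrak h$ be the Lie algebra of
$\bH$, and let $D(g)$ be the coefficient of $z^d$ in
$$\det\bigl(z+1-\Ad(g\theta)\mid\mathfrak h\bigr).$$
This is a matrix coefficient of the exterior algebra of $\mathfrak h$. The
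weights of that module are sums of distinct roots, and so are at most
$2\rho$.

Let $t\in\bT$. As $\bH$ is simply connected, the simple coroots give a
basis for the Lie algebra of $\bT$, and $t\theta$ permutes this basis. So
this subspace contributes the factor
$$\prod_j\bigl((z+1)^{m_j}-1\bigr)=m_1\cdots m_d\,z^d+\text{higher terms}$$
to the determinant. An orbit $O$ of $\theta$ on the roots contributes
$(z+1)^{|O|}-c_O\alpha_O(t)$, where $c_O\in k^*$ and $\alpha_O$ is the sum
of the roots in $O$. Hence
$$D(t)=m_1\cdots m_d\prod_O\bigl(1-c_O\alpha_O(t)\bigr).$$
Each orbit consists of roots of one sign, so the character $2\rho$ occurs
here with nonzero coefficient. By Lemma \ref{coeff}, $\deg D=2\rho$.

Suppose that $D(g)\ne0$, and let $g\theta=su$ be the Jordan decomposition.
As $\theta$ has order prime to $p$, we have $u\in\bH$ and $s\in\bH\theta$.
Let $C=C_{\bH}(s)$. The eigenvalue $1$ of $\Ad(s)$ has multiplicity at most
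$d$, so $\dim C\le d$. By \cite[Theorems 7.5 and 8.1]{St2}, $s$ normalizes
a Borel subgroup and a maximal torus in it, and $C$ is connected. Thus $s$
is conjugate to an element of $\bT\theta$, and so $C$ contains a torus of
dimension $d$. It follows that $C$ is a torus. Since $u\in C$, we get
$u=1$.

Finally let $p=2$ and $\theta=1$. By Weyl's denominator formula,
$D(t)=\bigl(\sum_w(w\rho)(t)\bigr)^2$, where $w$ runs over the Weyl group.
The orbit sum of $\rho$ is an integral combination of characters of
$\bH$-modules, so it extends to a class function $\delta\in k[\bH]$. The
class functions $D$ and $\delta^2$ agree on $\bT$, hence on $\bH$. So
$\delta$ has degree $\rho$ and the same zeros as $D$.
\end{proof}

The following result contains Theorem \ref{main}.

\begin{theorem}\label{span}
Let $\Lambda$ be the set of dominant weights $\sum a_i\omega_i$ such that,
for all $i$,
$$a_i\le q_i-3\ \text{ if $p$ is odd},\qquad
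a_i\le q_i-2\ \text{ if $p=2$}.$$
Then the regular semisimple elements of $H$ span
$\prod_{\lambda\in\Lambda}\End(L(\lambda))$.
\end{theorem}

\begin{proof}
By (S1), $kH$ maps onto this product. Apply Corollary \ref{open} to the
function given by Lemma \ref{disc} for $\theta=1$, using the one of degree
$\rho$ if $p=2$.
\end{proof}

In particular, the trace functions of these modules are linearly
independent on the regular semisimple classes. The group $\SL_2(q)$ has
$q-2$ such classes if $q$ is odd and $q-1$ if $q$ is even. In both cases
the number is $|\Lambda|$, so for $\SL_2(q)$ no restricted weight can be
added to $\Lambda$.

\begin{proof}[Proof of Corollary \ref{taylor}]
Write $q=p^r$ with $r\ge2$. Then $p-1\le q-3$ if $p$ is odd, and
$1\le q-2$ if $p=2$. So (a) follows from Theorem \ref{main}.

For (b), let $\mu$ be a dominant weight with a coefficient equal to $p-1$.
We recall why $p$ divides $\dim L(\mu)$. By the linkage principle
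\cite[II.6.13]{J}, the character of $L(\mu)$ is an integral combination of
Weyl characters whose highest weights $\nu$ satisfy
$\nu+\rho\equiv w(\mu+\rho)\pmod{pX}$ for some $w$ in the Weyl group. For
each such $\nu$, one of the factors $\langle\nu+\rho,\alpha^\vee\rangle$ in
Weyl's dimension formula is divisible by $p$. The denominators
$\langle\rho,\alpha^\vee\rangle$ are at most $h-1<p$. This proves the
claim.

Now $V=L(\sum a_i\omega_i)$ is a tensor product of twists of $p$-restricted
modules, whose coefficients are the base $p$ digits of the $a_i$. As
$p\nmid\dim V$, no digit equals $p-1$. Therefore
$$a_i\le q-1-(1+p+\dots+p^{r-1})\le q-3,$$
and Theorem \ref{main} applies.

In (c), the group $H$ is perfect, so (1) holds. Bendel, Nakano and Pillen
\cite{BNP} proved that $\Ext^1_H(V,V)=0$ for every irreducible $V$ when
$\bH$ is split, $r\ge2$ and $p\ge3(h-1)$. This is (3). So (c) follows from
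(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
We first arrange that all automorphisms of $N$ are algebraic. Each $N_j$ is
a central quotient of a group $\bK^{\gamma\phi^r}$. Here $\bK$ is simple
and simply connected, $\phi$ is the Frobenius map of its split
$\FF_p$-structure, and $\gamma$ is a graph automorphism. Define $F$ on
$\bK^r$ by
$$F(g_1,\dots,g_r)=(\gamma\phi(g_r),\phi(g_1),\dots,\phi(g_{r-1})).$$
The map $g\mapsto(g,\phi(g),\dots,\phi^{r-1}(g))$ identifies
$\bK^{\gamma\phi^r}$ with $(\bK^r)^F$. Let $\bH$ be the product of these
groups $\bK^r$ over all $j$. Then $F$ is the Frobenius map of an
$\FF_p$-structure on $\bH$, the group $H=\bH^F$ is perfect, and there is a
surjection $\pi\colon H\to N$ with central kernel.

By Clifford's theorem $V$ is a semisimple $kH$-module. By the tensor
product theorem, the coefficients of the highest weights of its summands,
as $\bH$-modules, are the digits in the hypothesis. So they are at most
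$p-3$.

The automorphism group of $H/Z(H)$ is generated by permutations of
isomorphic factors and by inner, diagonal, graph and field automorphisms of
the factors \cite[Theorems 2.2.10 and 2.5.1]{GLS}. Each of these is induced
by an automorphism of the algebraic group $\bH$ which commutes with $F$.
For the field automorphism $\phi$, take
$$(g_1,\dots,g_r)\mapsto(g_2,\dots,g_r,\gamma^{-1}(g_1)).$$
For the others this is clear, because $p\ge5$.

Now consider a coset $Nx$. As $G/N$ is a $p'$-group, we may take $x$ to be
a $p'$-element. There is an automorphism $\beta$ of $\bH$, commuting with
$F$, such that
$$\pi(\beta(g))=x\pi(g)x^{-1}\qquad(g\in H).$$
Indeed, by the last paragraph we can make the two sides agree modulo
$Z(N)$, and then they are equal because $H$ is perfect. Since $k$ is
algebraic over $\FF_p$, the order of $\beta$ is finite. Replacing $\beta$
by its $p'$-part does not affect the displayed equation. Then $\beta$ is
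conjugation by an element $g_0\theta$, where $g_0\in\bH$ and $\theta$ is a
graph automorphism of order prime to $p$.

Let $D$ be as in Lemma \ref{disc}, and put $D'(g)=D(gg_0)$. Then
$\deg D'=2\rho$. Suppose that $g\in H$ and $D'(g)\ne0$. Then $gg_0\theta$
has order prime to $p$, so $\pi(g)x$ induces an automorphism of $N$ of
order prime to $p$. The $p$-part of $\pi(g)x$ therefore centralizes $N$. It
also lies in $N$, and $Z(N)$ is a $p'$-group. So $\pi(g)x$ is a
$p'$-element.

By Corollary \ref{open}, these elements $\pi(g)$ have the same span as $N$.
Hence the $p'$-elements of $Nx$ have the same span as $Nx$. Finally, $G$
spans $\End(V)$ by Burnside's theorem.
\end{proof}

\section{Simple Groups and Primitive Modules}

In this section we prove Theorem \ref{examples}. So $q\equiv1\pmod p$, and
$q\equiv1\pmod4$ if $p=2$. Let $\ell$ be the prime dividing $q$ and let
$n=p+1$. The congruences imply that $(q^p-1)/(q-1)$ is divisible by $p$ but
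not by $p^2$.

Let $L=\GL_p(q)$, with center $Z$. Let $L_0$ be the subgroup of index $p$
consisting of the matrices whose determinant is a $p$th power. Let $L_1$ be
the subgroup of matrices with last row $(0,\dots,0,1)$. Recall that a
module is \emph{cuspidal} if the unipotent radical of each proper parabolic
subgroup has no nonzero fixed vector on it.

\begin{lemma}\label{cusp}
There is an irreducible, cuspidal, self-dual $kL$-module $W$ of dimension
$\prod_{i=1}^{p-1}(q^i-1)$ such that:
\begin{enumerate}
\item[(a)] $Z$ acts trivially on $W$, and $W$ is projective for $L_1$;
\item[(b)] $W=W_0\oplus\dots\oplus W_{p-1}$, where the $W_i$ are
$L_0$-submodules permuted regularly by $L/L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a complex character of $\FF_{q^p}^*$ whose order is the
$p$-part of $q^p-1$. Then $\xi^{q-1}$ has order $p$. So it is the composite
of the norm map with a character $\eta$ of $\FF_q^*$ of order $p$. In
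particular $\xi$ has $p$ distinct Galois conjugates, and so defines a
cuspidal irreducible character $\chi_\xi$ of $L$ of the stated degree
\cite{Gr}. We have
$$\chi_\xi\cdot(\eta\circ\det)=\chi_{\xi^q}=\chi_\xi.$$
By Clifford theory, $\chi_\xi$ is induced from $L_0$. Let $W$ be the
reduction modulo $p$ of an induced lattice affording $\chi_\xi$. Then $W$
is cuspidal and (b) holds.

The restriction of $\chi_\xi$ to $L_1$ is induced from a nondegenerate
linear character of the unitriangular group, and this induced
representation remains irreducible in every characteristic other than
$\ell$; see \cite{Ja} or \cite[III.1--2]{V}. So $W$ is irreducible, and it
is projective for $L_1$. The central character of $\chi_\xi$ has $p$-power
order, so $Z$ is trivial on $W$.

By Green's formula, $\chi_\xi(g)$ is an integral combination of values of
$\xi$ at eigenvalues of $g$. If $g$ is a $p'$-element, these values are all
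$1$. So the Brauer character of $W$ is real, and $W$ is self-dual.
\end{proof}

Embed $L$ in $\SL_n(q)$ by $g\mapsto\diag(g,\det g^{-1})$. Let $P=RL$ be
the stabilizer of the hyperplane $Y_0$ spanned by the first $p$ basis
vectors, where $R$ is the unipotent radical of $P$. Let $R$ act trivially
on $W$ and set
$$U=\Ind_P^{\SL_n(q)}W=\bigoplus_{g\in\SL_n(q)/P}gW.$$
Then
\begin{equation}\label{dim}
\dim U=\frac{q^{p+1}-1}{q-1}\prod_{i=1}^{p-1}(q^i-1).
\end{equation}
The center of $\SL_n(q)$ lies in $Z$, so $U$ is a module for
$S=\PSL_n(q)$. This center has order prime to $p$. Let $\tau$ be the
inverse transpose automorphism.

The next lemma gives Theorem \ref{examples}(a). Its first step is a
standard argument in Harish-Chandra theory (compare \cite{HHM}), and its
last step is the criterion of \cite[Lemma 5.1]{G}.

\begin{lemma}\label{simple}
The module $U$ is irreducible, $U^R=W$, and $U$ extends to
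$S\rtimes\langle\tau\rangle$. There are nonzero $u\in U$ and
$\varphi\in U^*$ such that $\varphi(gu)=0$ for every $p'$-element $g\in S$.
\end{lemma}

\begin{proof}
The summands $gW$ correspond to the hyperplanes $Y$, and the stabilizer of
$Y$ acts on its summand through $\GL(Y)$. If $Y\ne Y_0$, then the
stabilizer of $Y$ in $R$ maps onto the unipotent radical of the stabilizer
of $Y\cap Y_0$ in $\GL(Y)$. As $W$ is cuspidal, it follows that $U^R=W$.

If $U'$ is a nonzero submodule of $U$, then $\Hom_P(U',W)\ne0$ by Frobenius
reciprocity. Since $R$ is a $p'$-group, $(U')^R\ne0$. So $U'$ contains $W$,
and $U'=U$.

The matrices $\diag(1,\dots,1,a)$ normalize $P$ and centralize $L$. Hence
the Brauer character of $U$ is invariant under $\GL_n(q)$. It is also real,
and $\tau(g)$ is conjugate to $g^{-1}$ in $\GL_n(q)$. So $U$ is
$\tau$-invariant. It extends because $\langle\tau\rangle$ is cyclic and $k$
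is algebraically closed.

Take $0\ne u\in W_0$. Choose $\varphi$ to be nonzero on $W_1$, and zero on
$W_0$ and on all summands $gW\ne W$. Let $g\in\SL_n(q)$ be a $p'$-element.
If $g\notin P$, then $gu\in gW\ne W$. If $g\in P$, then $g\in RL_0$ and
$gu\in W_0$. In both cases $\varphi(gu)=0$.
\end{proof}

Fix an extension of $U$ to $S\rtimes\langle\tau\rangle$.

\begin{lemma}\label{ext}
If $p$ is odd, then $\Ext^1_{S\rtimes\langle\tau\rangle}(U,U)=0$.
\end{lemma}

\begin{proof}
Let $\tilde U$ be an extension of $U$ by itself. We view it as a free
module over $k[\eps]$, where $\eps^2=0$, with a $k[\eps]$-linear group
action and with $\tilde U/\eps\tilde U=U$. Then $\tilde W=\tilde U^R$ is an
extension of the $kL$-module $W$ by itself. By Schur's lemma, $z\in Z$ acts
on $\tilde W$ as $1+\eps\kappa(z)$, for a homomorphism
$\kappa\colon Z\to k$.

We claim that $\kappa=0$. Let $e$ be the averaging idempotent of the group
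$R^-=\tau(R)$. Choose $\tilde w\in\tilde W$ with nonzero image $w\in W$.
Since $R^-\cap P=1$, we have $ew\ne0$, and so $\eps e\tilde w\ne0$. As $Z$
normalizes $R^-$, the element $z$ multiplies $e\tilde w$ by
$1+\eps\kappa(z)$. On the other hand, $e\tilde w$ lies in
$\tilde U^{R^-}=\tau\tilde W$, and $\tau$ inverts $Z$. So $z$ multiplies
$e\tilde w$ by $1-\eps\kappa(z)$. As $p$ is odd, the claim follows. Thus
$\tilde W$ is a module for $L/Z$.

Next we show that $W$ is projective for every cyclic subgroup of $L/Z$. It
suffices to consider subgroups $\langle xZ\rangle$ of order $p$, so that
$x^p=a$ is a scalar. If $a$ is a $p$th power in $\FF_q$, then $x$ is
diagonalizable over $\FF_q$. A scalar multiple of $x$ is then conjugate
into $L_1$, and Lemma \ref{cusp}(a) applies. Otherwise $t^p-a$ is
irreducible, and so is the characteristic polynomial of $x$. Then
$\det x=a$ and $x\notin L_0$, so $W$ is free over $\langle xZ\rangle$ by
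Lemma \ref{cusp}(b).

Hence $\tilde W$ splits over every cyclic subgroup of $L$. We deduce that
it splits over $L$, by the trace argument of Carayol \cite{C}. Identify
$\tilde W$ with $W\otimes k[\eps]$, and write the action of $b\in kL$ as
$\Phi(b)+\eps\Psi(b)$ with $\Phi(b),\Psi(b)\in\End(W)$. The trace over
$k[\eps]$ of each element of $L$ lies in $k$. So $\tr\Psi(b)=0$ for all
$b\in kL$. If $\Phi(b)=0$, then
$$\tr\bigl(\Psi(b)\Phi(b')\bigr)=\tr\Psi(bb')=0
\qquad\text{for all }b'\in kL,$$
and so $\Psi(b)=0$. Thus $\Psi$ induces a derivation of
$\Phi(kL)=\End(W)$. This derivation is inner, which means that $\tilde W$
splits.

A splitting $W\to\tilde W$ is a $P$-homomorphism into $\tilde U$. By
Frobenius reciprocity it extends to an $S$-homomorphism $U\to\tilde U$,
which splits $\tilde U$ over $S$. Since $p$ is odd, $\tilde U$ splits over
$S\rtimes\langle\tau\rangle$ as well.
\end{proof}

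The automorphism $\tau$ does not preserve the decomposition of $U$ as an
induced module. However, for odd $p$ it brings new $p'$-elements with it.
We avoid these by using three copies of $S$.

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let
$$E=\{(1,1,1),\ (1,\tau,\tau),\ (\tau,1,\tau),\ (\tau,\tau,1)\}.$$
Put $N=S^3$, $G=N\rtimes E$ and $V=U\otimes U\otimes U$. Then $V$ is
irreducible and faithful for $N$. It is faithful for $G$ because
$C_G(N)=1$.

Every element $g=(g_1,g_2,g_3)$ of $G$ has a coordinate in $S$. If $g$ is a
$p'$-element, then so is this coordinate. By Lemma \ref{simple},
$$\varphi^{\otimes3}(gu^{\otimes3})
=\varphi(g_1u)\varphi(g_2u)\varphi(g_3u)=0.$$
So the $p'$-elements of $G$ do not span $\End(V)$.

Suppose that $V$ is induced from a proper subgroup $K$. Since $N$ is
irreducible, $G=KN$. So $K_0=K\cap N$ is a proper subgroup of $N$ whose
index divides $\dim V$. By \eqref{dim} this index is prime to $\ell$, and
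so $K_0$ contains a Sylow $\ell$-subgroup of each factor of $N$. Let $K_i$
be the projection of $K_0$ to the $i$th factor. The intersection of $K_0$
with that factor is a nontrivial normal subgroup of $K_i$. So if $K_i=S$,
then $K_0$ contains the $i$th factor. We may therefore assume that
$K_1\ne S$.

By a lemma of Tits \cite[(1.6)]{Se}, a proper subgroup of $S$ containing a
Sylow $\ell$-subgroup lies in a proper parabolic subgroup. So $K_1$ fixes a
subspace of $\FF_q^n$ of some dimension $j$ with $0<j<n$. As $G=KN$, some
element of $S\tau$ normalizes $K_1$. Hence $K_1$ also fixes a subspace of
dimension $n-j$, and we may assume that $j\le n/2$. The subspaces fixed by
a Sylow $\ell$-subgroup form a chain. So $K_1$ fixes a flag whose
successive quotients have dimension at most $\max\{j,n-2j\}\le p-1$.

The integer $(q^p-1)/(q-1)$ is greater than $p$ and is not divisible by
$p^2$, so it has a prime divisor $s\ne p$. It is congruent to $p$ modulo
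$q-1$, so $s\nmid q-1$, and $q$ has order $p$ modulo $s$. Thus $s$ divides
$|S|$ but not $|K_1|$. It follows that $s$ divides $[N:K_0]$, and hence
$\dim V$. This contradicts \eqref{dim}. So $V$ is primitive.

Now let $p$ be odd, so that $|E|$ is prime to $p$. As $N$ is perfect,
$H^1(G,k)=0$. By the K\"unneth formula, $H^1(N,\End(V))$ is the sum of
three copies of $H^1(S,\End(U))$. The group $E$ acts on the $i$th copy
through its $i$th projection, which is onto $\langle\tau\rangle$. So by
Lemma \ref{ext},
$$H^1(G,\End(V))=H^1(N,\End(V))^E
\cong\Ext^1_{S\rtimes\langle\tau\rangle}(U,U)^{\oplus3}=0.$$
Since $n\ge4$ and $q>2$, the Schur multiplier of $S$ has order
$\gcd(n,q-1)$ \cite[\S6.1]{GLS}, which is prime to $p$. So $H^2(N,k)=0$,
and hence $H^2(G,k)=0$. The long exact sequence in cohomology now gives
$H^1(G,\End(V)/k)=0$.
\end{proof}

For $p=2$ one copy of $S$ is enough. All elements of odd order in
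$S\rtimes\langle\tau\rangle$ lie in $S$, and the argument above shows that
$S\rtimes\langle\tau\rangle$ is primitive on $U$. So for each
$q\equiv1\pmod4$, the almost simple group $\PSL_3(q)\rtimes\langle\tau\rangle$
has a primitive module of dimension $q^3-1$ in characteristic $2$ which is
not weakly adequate.

\end{document}
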